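\documentclass{amsart}

\usepackage[all]{xy}
\usepackage{amssymb,mathrsfs}

\newcommand{\sA}{\mathscr{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\longto}{\longrightarrow}
\newcommand{\ctensor}{\mathbin{\widehat{\otimes}}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\wt}{wt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[The continuous homology of $TP(MU)$]
  {A short calculation of the continuous homology of $TP(MU)$}
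\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Lun{\o}e--Nielsen and Rognes identified the continuous mod~$p$
  homology of $TP(MU)$, together with its product and Steenrod
  operations, as an algebraic Singer construction~$C_+$.  We give a
  short proof of their theorem, at all primes and including its
  assertions about filtrations.  The Steenrod operations are read off
  from the Tate diagonal of the complex orientation, and a Bockstein
  calculation shows that the comparison map is bijective.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a prime~$p$.  The main theorem of~\cite{LNR26} describes the
continuous mod~$p$ homology of the topological periodic homology of
complex cobordism as an algebra over the Steenrod algebra~$\sA$.  We
derive this description directly from the homology of $THH(MU)$ and
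the basic properties of the Tate construction.

\subsection{Context}
Put $H = H\bF_p$ and $X = THH(MU)$, so that $TP(MU) = X^{t\bT}$.  For
$G$ the circle group~$\bT$ or its subgroup~$C_p$, the continuous
homology of $X^{tG}$ is
\[
  H^c_*(X^{tG}) = \pi_* (H \wedge X)^{tG} \,.
\]
Its $\Ext$-groups are the input to an inverse limit of Adams spectral
sequences for $\pi_*(X^{tG})^\wedge_p$, which makes it a step in the
homological approach to $TC(MU)$.  Bruner and Rognes~\cite{BR05} found
its associated graded algebra for the Tate filtration.
Lun{\o}e--Nielsen and Rognes determined the $\sA$-action for $G = C_p$
in~\cite{LNR11}, building on~\cite{LNR12}, and treated the product and
the circle group in~\cite{LNR26}.

\subsection{The $\bT$-Singer construction}\label{sec:singer}
For $a \in \sA$ let $a_*$ be the operation induced by the conjugate map
$\chi(a) \colon H \to \Sigma^{|a|} H$.  These operations constitute the
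right $\sA$-action on homology and on continuous homology.  We write
them to the left of their arguments and apply the Koszul rule
accordingly, so that $\beta_*(xy) = \beta_*(x) y + (-1)^{|x|} x
\beta_*(y)$.  (Moving $\beta$ to the right of~$x$ introduces the sign
$(-1)^{|x|}$ in all modules alike.)  When $p=2$, the symbols $P^s$
and~$\beta$ stand for $Sq^{2s}$ and~$Sq^1$.

We start from the known calculation
\begin{equation}\label{eq:M}
  M_* := H_*(X) = P(b_\ell \mid \ell\ge1)
    \otimes E(\sigma b_\ell \mid \ell\ge1) \,,
\end{equation}
see \cite[4.3]{MS93} and \cite[\S1]{BR05}.  The polynomial factor is
$H_*(MU)$, with $|b_\ell| = 2\ell$, and the second factor is exterior.
The circle action induces the operator~$\sigma$, which is a derivation
of degree~$1$ with $\sigma^2 = 0$ and commutes with Steenrod operations
in the graded sense.  Thus all operations of odd degree vanish
on~$M_*$.

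Following~\cite{LNR26}, let $c_+(M_*;\sigma) = P(t^{\pm1}) \otimes M_*$
with $|t| = -2$, and set
\begin{align}
  P^s_*(t^r \otimes x) &= \sum_k \binom{-1-r-s(p-1)}{s-pk}
     t^{r+(s-k)(p-1)} \otimes P^k_*(x) \,, \label{eq:P} \\
  \beta_*(t^r \otimes x) &= - t^{r+1} \otimes \sigma x \,,
     \label{eq:beta} \\
  (t^r \otimes x)(t^s \otimes y) &=
  \begin{cases}
    t^{r+s} \otimes xy & \text{for $p$ odd,} \\
    t^{r+s} \otimes xy + t^{r+s+1} \otimes \sigma x \, \sigma y
       & \text{for $p=2$,}
  \end{cases} \label{eq:product} \\
  \Fil(t^r \otimes x) &= -2r - |x|(p-1) \,. \label{eq:fil}
\end{align}
The last formula defines an ascending filtration, which the first
three respect.  For~\eqref{eq:P}, note that the $k$-th term lowers
filtration by $2(p-1)(s-pk)$ and vanishes unless $s \ge pk$.  The
operations and the product therefore extend to the completion
$C_+(M_*;\sigma)$, called the \emph{$\bT$-Singer construction}.  That
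they satisfy the axioms for an $\sA$-module algebra will be a
consequence of the proof.

\subsection{Main theorem}
An ascending filtration of a graded vector space~$V_*$ is
\emph{relatively bounded below} (rbb) if, for some fixed~$k$, we have
$F_n V_d = V_d$ whenever $n \ge d-k$.  We call it \emph{complete} if
$V_* \cong \lim_n V_*/F_n V_*$.  Morphisms of filtered objects are
required to send $F_n$ into~$F_n$.  The following is
\cite[Thm.~1.1]{LNR26}.

\begin{theorem}[Lun{\o}e--Nielsen and Rognes]\label{thm:main}
  For every prime~$p$ there is a bijective morphism
  \[
    \Theta^{\bT}_{MU} \colon H^c_* TP(MU)
      \longto C_+(H_* THH(MU); \sigma)
  \]
  of rbb complete filtered right $\sA$-module algebras.  Applying
  $\Ext_{\sA}^{*,*}(\bF_p, -)$ to it gives an isomorphism of algebras
  over $\Ext_{\sA}^{*,*}(\bF_p, \bF_p)$.
\end{theorem}

The proof is completed in Section~\ref{sec:final}.  There we also
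obtain the compatible statement for~$C_p$ that accompanies the theorem
in \cite[Thm.~10.8]{LNR26}.

\subsection{Outline of proof}
The algebra $H^c_*(X^{tC_p})$ is free over $H^c_*(X^{t\bT})$ on~$1$ and
a class~$u$ of degree~$-1$, so it has a derivation $\partial =
\partial/\partial u$.  The Tate diagonal gives a ring homomorphism
$\phi \colon H_*(MU) \to H^c_*(X^{tC_p})$.  Since $M_*$ is the de~Rham
complex of $H_*(MU)$, we can extend $\phi$ over $M_*$ by requiring
$\phi\sigma = \partial\phi$.  Write $\phi(x) = \psi(x) + u\phi(\sigma
x)$.  The map $\Theta^{\bT}_{MU}$ will send $t^r \psi(x)$ to $t^r
\otimes x$.

Two calculations are needed.  First, the image under~$\phi$ of the
complex orientation comes from~$X^{tC_p}$, so it is fixed by the total
Steenrod operation.  Comparing coefficients in this power series
yields~\eqref{eq:P} and~\eqref{eq:beta}.  Second, $\psi(b_\ell)$ is
detected in the Tate spectral sequence by $b_\ell^p$, up to a unit.
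By~\eqref{eq:beta} its Bockstein is $-t\psi(\sigma b_\ell)$, so
$\psi(\sigma b_\ell)$ is detected by $\sigma(b_\ell^p)/p =
b_\ell^{p-1}\sigma b_\ell$, again up to a unit.  With $t^{\pm1}$ these
classes generate the $\hat E^3$-term, and the theorem follows.

\subsection{Relation to earlier work}
We take from \cite{LNR11} and~\cite{LNR26} the passage through~$C_p$,
the use of the map $MU^{\wedge p} \to X$, the shape of the formula
for~$\psi$, and the analogy with the Cartier isomorphism~\cite{Car57}.
The proof in \cite[\S\S5--10]{LNR26} goes on to calculate the
continuous homology of $(B^{\wedge p})^{tC_p}$ from the Nishida
relations, to compare the Tate diagonal with Singer's
$\epsilon$-homomorphism, and to descend along the residual circle
action.  It also relies on the collapse of the Tate spectral sequence
and on the calculation of the cyclotomic structure map in
\cite[Thms.~5.3 and~6.4]{LNR11}.  None of these steps or results is
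used here.

The techniques that replace them have precedents.  Evaluating a power
operation on a complex orientation goes back to Quillen~\cite{Qui71};
Carmeli and Luecke~\cite{CL25} do so for the Tate-valued Frobenius.
Bisson--Joyal~\cite{BJ95}, Baker~\cite{Bak15} and Wilson~\cite{Wil23}
obtain Nishida relations as power series identities, and
Proposition~\ref{prop:steenrod} is an argument of that kind.  The
extraction of binomial coefficients by residues follows
Bullett--Macdonald~\cite{BM82}.  The formula $d(x^p)/p$ for the inverse
Cartier operator is classical, see~\cite{DI87}, and
Kaledin~\cite{Kal08} used the Tate cohomology of $p$-th tensor powers
to construct Cartier maps in cyclic homology.

\section{The Tate constructions for $\bT$ and $C_p$}

We abbreviate
\[
  T_* = \pi_* (H \wedge X)^{t\bT} \,, \qquad
  D = (H \wedge X)^{tC_p} \,, \qquad D_* = \pi_* D \,.
\]
Both Tate constructions are exact and lax symmetric monoidal, and the
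restriction $F \colon (H \wedge X)^{t\bT} \to D$ is a map of $E_\infty$
$H$-algebras \cite[Thm.~I.3.1, Cor.~I.4.3]{NS18}.  By functoriality in
the smash factor~$H$, the Steenrod operations satisfy the Cartan
formula and commute with~$F_*$.  Let $t \in H^2(B\bT)$ be the standard
generator, and choose $u \in H^1(BC_p)$ with $\beta_*(u) = t$.  Then
$\hat H^{-*}(\bT;\bF_p) = P(t^{\pm1})$, and $\hat H^{-*}(C_p;\bF_p)$ is
free over this ring on $1$ and~$u$, with $u^2 = 0$ for $p$ odd and
$u^2 = t$ for $p=2$.  We also regard $t$ and~$u$ as elements of $T_*$
and~$D_*$, respectively.

\subsection{The Tate spectral sequence}
For an $H\bZ$-module~$Y$ with $G$-action, the \emph{Tate filtration} of
$\pi_* Y^{tG}$ is the abutment filtration of the Greenlees--May
spectral sequence
\[
  \hat E^2_{n,*}(G) = \hat H^{-n}(G; \pi_* Y)
    \Longrightarrow \pi_{n+*} Y^{tG} \,.
\]
We use the following standard facts, see \cite{GM95} and
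\cite[\S4]{HM03}.
\begin{enumerate}
\item[(T1)] The spectral sequence is natural in the spectrum with
  $G$-action~$Y$, and for restriction from $\bT$ to~$C_p$.  If $Y$ is
  bounded below with finite homotopy groups, the Tate filtration is
  exhaustive and complete, with associated graded~$\hat E^\infty$
  \cite[\S7]{Boa99}.  If $Y$ is also a ring spectrum with $G$-action,
  the filtration and the spectral sequence are multiplicative
  \cite[Thm.~6.18, Prop.~6.31]{HR24}.
\item[(T2)] For $G = \bT$ it is the spectral sequence of the tower of
  spectra $W_r = (S^{-r\bC} \wedge Y)^{h\bT}$, $r \in \bZ$, with $W_r$
  in filtration~$-2r$ and colimit~$Y^{t\bT}$.  The homotopy of
  $W_r/W_{r+1} \simeq \Sigma^{-2r} Y$ is the column $t^r \otimes \pi_*
  Y$ of~$\hat E^2$, and $d^2(t^r \otimes y) = \pm t^{r+1} \otimes
  \sigma y$, cf.~\cite[Lem.~1.4.2]{Hes96}.
\end{enumerate}
Unless stated otherwise we take $Y = H \wedge X$.  By~(T1), $T_*$
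and~$D_*$ are complete filtered $\sA$-module algebras.  They are rbb
because the spectral sequences lie in the upper half-plane.  We say
that a class in~$F_n$ is \emph{detected} by an infinite cycle in $\hat
E^2_{n,*}$ if the two have the same image, possibly zero, in $\hat
E^\infty_{n,*}$.

The next lemma is a filtered form of a well-known base change
property, cf.~\cite[Lem.~IV.4.12]{NS18}.

\begin{lemma}\label{lem:split}
  The rule $(a, a') \mapsto F_*(a) + u F_*(a')$ gives isomorphisms
  \[
    T_d \oplus T_{d+1} \cong D_d
    \qquad\text{and}\qquad
    F_n T_d \oplus F_{n+1} T_{d+1} \cong F_n D_d \,.
  \]
\end{lemma}

\begin{proof}
  The class~$u$ comes from~$H^{tC_p}$ and is an infinite cycle, so the
  same rule maps the sum of $\hat E^r(\bT)$ and a shifted copy of it to
  $\hat E^r(C_p)$, compatibly with differentials up to sign.  Since
  $\bT$ is connected, $C_p$ acts trivially on~$M_*$, and the map is an
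  isomorphism for $r=2$.  It is therefore one for $r = \infty$, and all
  the filtrations are exhaustive and complete.
\end{proof}

From now on we view $T_*$ as a subalgebra of $D_* = T_* \oplus uT_*$,
and define
\[
  \partial(a + ua') = a' \qquad\text{for $a, a' \in T_*$.}
\]
Since $D_*$ is graded commutative and $u^2 \in T_*$, this is a
derivation of degree~$1$.  It has kernel~$T_*$, and $\partial^2 = 0$.

\subsection{The total Steenrod operation}
Let $\cP = \sum_s P^s_*$ for $p$ odd and $\cP = \sum_s Sq^s_*$ for
$p=2$.  We regard $\cP$ as a ring automorphism of formal sums of
homogeneous elements whose degrees are bounded above.  By the
definition of~$\chi$, it is inverse to the usual total operation.
Hence the series $\tau := \cP(t) \in \bF_p((t))$ satisfies
\[
  t = \tau + \tau^p \,.
\]
Similarly $\cP(u) = u$ for $p$ odd, while for $p=2$ we have $u = \cP(u)
+ \cP(u)^2$, so that $\cP(u) = u + \tau$.  These formulas and
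$\beta_*(u) = t$ give
\begin{equation}\label{eq:partial}
  \partial \cP = \cP \partial
  \qquad\text{and}\qquad
  \partial \beta_* = - \beta_* \partial \,.
\end{equation}
The coefficients in~\eqref{eq:P} are accounted for by the series
\[
  c := \tau^{p(p-1)} t^{1-p} \,.
\]

\begin{lemma}\label{lem:residue}
  For $r \in \bZ$ and $k \ge 0$,
  \[
    \tau^r c^k = \sum_s \binom{-1-r-s(p-1)}{s-pk} t^{r+(s-k)(p-1)} \,.
  \]
\end{lemma}

\begin{proof}
  The series $\tau$ is a uniformizer of $\bF_p((t))$, with $dt =
  d\tau$.  The coefficient of $t^n$ in $\tau^m$ is the residue of
  \[
    \tau^m t^{-n-1} \, dt
      = \tau^{m-n-1} (1 + \tau^{p-1})^{-n-1} \, d\tau \,.
  \]
  This is $\binom{-1-n}{j}$ if $n = m + j(p-1)$ for an integer~$j$, and
  zero otherwise.  Take $m = r + pk(p-1)$ and $j = s-pk$, and multiply
  by $t^{-k(p-1)}$.
\end{proof}

\section{The Tate diagonal and the complex orientation}

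\subsection{A map of differential graded algebras}
The Tate diagonal $\Delta \colon B \to (B^{\wedge p})^{tC_p}$ is a lax
symmetric monoidal natural transformation of functors of the
spectrum~$B$ \cite[Prop.~III.3.1]{NS18}.  Let $\mu \colon H^{\wedge p}
\to H$ be the multiplication.  The Tate-valued Frobenius $\mu^{tC_p}
\circ \Delta \colon H \to H^{tC_p}$ induces Steenrod's total power
operation on the cohomology of spaces \cite[Thm.~IV.1.15,
Prop.~IV.1.16]{NS18}.  We only need its value on the generator $z \in
H^2(\bC P^\infty)$, which is
\begin{equation}\label{eq:y}
  y := z \prod_{i=1}^{p-1} \frac{z+it}{it} = z - t^{1-p} z^p \,;
\end{equation}
see also \cite[\S2.3]{CL25} for this form of the formula.

Since $X = MU \otimes \bT$ in $E_\infty$ rings~\cite{MSV97}, the
inclusion $C_p \subset \bT$ induces a $C_p$-equivariant $E_\infty$ map
$\eta_p \colon MU^{\wedge p} \to X$.  Non-equivariantly it is the
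multiplication followed by the inclusion $MU \to X$, because $\bT$ is
connected.

\begin{definition}
  Let $\phi$ be the composite map of $E_\infty$ rings
  \[
    \phi \colon H \wedge MU \xrightarrow{\ \Delta\ }
      (H^{\wedge p} \wedge MU^{\wedge p})^{tC_p}
      \xrightarrow{(\mu \wedge \eta_p)^{tC_p}} D \,.
  \]
\end{definition}

By naturality of~$\Delta$, the restriction of $\phi$ to~$MU$ factors
through $(S \wedge X)^{tC_p} \to D$, and its restriction to~$H$ is the
Tate-valued Frobenius followed by $H^{tC_p} \to D$.  In particular,
$\phi$ is not a map of $H$-algebras.

\begin{lemma}\label{lem:extend}
  The induced homomorphism $\phi \colon H_*(MU) \to D_*$ extends
  uniquely to an algebra homomorphism $\phi \colon M_* \to D_*$ with
  $\phi\sigma = \partial\phi$.
\end{lemma}

\begin{proof}
  We must set $\phi(\sigma b_\ell) = \partial\phi(b_\ell)$.  If these
  classes have square zero, this defines an algebra homomorphism
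  by~\eqref{eq:M}, and the two derivations $\phi\sigma$ and
  $\partial\phi$ along~$\phi$ agree on its generators.  For $p$ odd the
  squares vanish by graded commutativity.

  For $p=2$ we use the Dyer--Lashof operation $Q_1 \colon \pi_n R \to
  \pi_{2n+1} R$ of an $E_\infty$ $H$-algebra~$R$, which is defined by
  the generator of $H_{2n+1}((S^n \wedge S^n)_{hC_2})$.  It is
  additive, commutes with $E_\infty$ $H$-algebra maps, and satisfies
  $Q_1(vw) = v^2 Q_1(w) + Q_1(v) w^2$ and $Q_1(u) = Sq^0(u) = u$, see
  \cite[\S3]{Wil23}.  Thus $Q_1$ preserves~$T_*$, and for $v = a + ua'$
  with $a, a' \in T_*$ we get
  \[
    \partial Q_1(v)
      = \partial\bigl( Q_1(a) + t Q_1(a') + u (a')^2 \bigr)
      = (\partial v)^2 \,.
  \]
  For even~$n$ the transposition of $S^n \wedge S^n$ has degree~$1$, so
  the $(2n+1)$-cell of $(S^n \wedge S^n)_{hC_2}$ is trivially attached
  and the generator above is spherical.  On classes of even degree,
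  $Q_1$ therefore commutes with all $E_\infty$ maps, whether or not
  they are $H$-linear.  Hence $(\partial\phi(b_\ell))^2 =
  \partial\phi(Q_1 b_\ell)$, and this is zero because $H_*(MU)$
  vanishes in odd degrees.
\end{proof}

\subsection{Steenrod operations}

\begin{proposition}\label{prop:steenrod}
  For every $x \in M_*$,
  \[
    \cP \phi(x) = \sum_k c^k \phi(P^k_* x)
    \qquad\text{and}\qquad
    \beta_* \phi(x) = 0 \,.
  \]
\end{proposition}

\begin{proof}
  By the Cartan formula, the elements satisfying both identities form a
  subalgebra of~$M_*$.  It is closed under~$\sigma$, by
  Lemma~\ref{lem:extend}, \eqref{eq:partial} and $\partial c = 0$.  So
  it suffices to treat $x = b_\ell$.

  Use the $H$-algebra structures to write
  \[
    (H \wedge MU)^*(\bC P^\infty) = H_*(MU)[[z]]
    \qquad\text{and}\qquad
    D^*(\bC P^\infty) = D_*[[z]] \,.
  \]
  Steenrod operations act on both rings through the factor~$H$, with
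  the Cartan formula, and $\zeta := \cP(z)$ satisfies $z = \zeta +
  \zeta^p$.  The identities below may be read modulo each power of~$z$,
  by restricting to finite projective spaces.

  The complex orientation $\bC P^\infty \to \Sigma^2 MU$ has image
  $b(z) = \sum_{\ell\ge0} b_\ell z^{\ell+1}$ in the first ring, where
  $b_0 = 1$ \cite[Part~II, \S6]{Ada74}.  Since this class factors
  through $S \wedge MU$, it is fixed by~$\cP$.  That is, $\sum_\ell
  \cP(b_\ell) \zeta^{\ell+1} = \sum_\ell b_\ell (\zeta +
  \zeta^p)^{\ell+1}$.  Sorting the coefficients by degree, we obtain
  \begin{equation}\label{eq:MU}
    \sum_{\ell,k} \gamma^k P^k_*(b_\ell) \, w^{\ell+1}
      = \sum_\ell b_\ell \, (w + \gamma w^p)^{\ell+1}
  \end{equation}
  for indeterminates $\gamma$ and~$w$.

  Now apply the ring map~$\phi$ to~$b(z)$.  By~\eqref{eq:y} the result
  is
  \[
    e = \sum_\ell \phi(b_\ell) \, y^{\ell+1} \in D_*[[z]] \,.
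  \]
  This class factors through $(S \wedge X)^{tC_p}$, so $\cP(e) = e$ and
  $\beta_*(e) = 0$.  Since $\beta_*(y) = 0$, the latter equation gives
  $\beta_*\phi(b_\ell) = 0$.  To use the former, put $w = \cP(y) =
  \zeta - \tau^{1-p}\zeta^p$.  Then
  \begin{align*}
    y &= \zeta + (1 - t^{1-p}) \zeta^p - t^{1-p} \zeta^{p^2} \,, \\
    w + c w^p &= \zeta + (c - \tau^{1-p}) \zeta^p
       - t^{1-p} \zeta^{p^2} \,.
  \end{align*}
  These are equal, because $c + t^{1-p} = t^{1-p}(1 + \tau^{p-1})^p =
  t/\tau^p = 1 + \tau^{1-p}$.  Hence, by~\eqref{eq:MU},
  \[
    \sum_\ell \cP\phi(b_\ell) \, w^{\ell+1} = \cP(e) = e
      = \sum_\ell \phi(b_\ell) (w + cw^p)^{\ell+1}
      = \sum_{\ell,k} c^k \phi(P^k_* b_\ell) \, w^{\ell+1} \,.
  \]
  As $w \equiv z$ modulo~$z^2$, we may compare coefficients
  of~$w^{\ell+1}$.
\end{proof}

Let $\psi(x) = \phi(x) - u\phi(\sigma x)$ be the component of $\phi(x)$
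in~$T_*$, and define
\[
  \Psi \colon c_+(M_*;\sigma) \longto T_* \,, \qquad
  \Psi(t^r \otimes x) = t^r \psi(x) \,.
\]
Note that $\psi$ and $\phi$ agree on the kernel of~$\sigma$.

\begin{corollary}\label{cor:Psi}
  The map $\Psi$ is unital and multiplicative, and commutes with
  $\beta_*$ and all~$P^s_*$.
\end{corollary}

\begin{proof}
  Clearly $\psi(1) = 1$.  Taking components in~$T_*$ in $\phi(xx') =
  \phi(x)\phi(x')$ gives $\psi(xx') = \psi(x)\psi(x') \pm u^2
  \psi(\sigma x \, \sigma x')$, which matches~\eqref{eq:product}.
  Proposition~\ref{prop:steenrod} gives $\beta_*\psi(x) = -t\psi(\sigma
  x)$, which matches~\eqref{eq:beta}.  It also gives
  \[
    \cP(t^r \psi(x)) = \sum_k \tau^r c^k \bigl( \psi(P^k_* x)
       + (u - \cP(u)) \, \psi(\sigma P^k_* x) \bigr) \,.
  \]
  The second summand vanishes for $p$ odd.  For $p=2$ we have $u -
  \cP(u) = \tau$, so its terms have parity opposite to that of~$x$ and
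  only contribute to the odd squares.  The first summand
  matches~\eqref{eq:P}, by Lemma~\ref{lem:residue}.
\end{proof}

\section{Detection in the Tate spectral sequence}

\begin{lemma}\label{lem:bockstein}
  Let $x \in H_*(MU)$.  If $a \in T_*$ is detected by $t^r \otimes
  x^p$, then $\beta_*(a)$ is detected by $\pm t^{r+1} \otimes x^{p-1}
  \sigma x$.
\end{lemma}

\begin{proof}
  Let $W_r$ be the tower of~(T2) for $Y = H\bZ \wedge X$.  Then $W_r/p$
  is the tower for $H \wedge X$, and $\beta_*$ is its mod~$p$
  Bockstein, up to sign.  The groups $L = H_*(X;\bZ)$ are free, since
  $X$ has finite type and, at every prime, the generators
  in~\eqref{eq:M} lift to integral classes.  So $W_r/W_{r+1}$ is a free
  $H\bZ$-module, and its attaching map to $\Sigma W_{r+1}/W_{r+2}$ is
  determined by the induced homomorphism~$d^2$.  In the derived
  category of~$\bZ$, the extension $W_r/W_{r+2}$ is therefore
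  represented by the complex
  \[
    K = t^r L \oplus t^{r+1} L \,, \qquad
    d(t^r m + t^{r+1} m') = \pm t^{r+1} \sigma m \,.
  \]

  By the hypothesis, $a$ has a lift $\tilde a \in \pi_*(W_r/p)$ whose
  image in $\hat E^2$ is $t^r \otimes x^p$.  Its image in $H_*(K/p)$ is
  represented by a chain $t^r \tilde x^p + t^{r+1} m'$, where $\tilde x
  \in L$ lifts~$x$.  The boundary of this chain is $\pm p \, t^{r+1}
  \tilde x^{p-1} \sigma \tilde x$.  Thus $\beta_*(\tilde a)$ maps to
  the class of $\pm t^{r+1} x^{p-1} \sigma x$ in $H_*(K/p)$.  It
  follows that $\beta_*(\tilde a)$ lifts to $\pi_*(W_{r+1}/p)$, and
  that the image of such a lift in~$\hat E^2$ is $\pm t^{r+1} \otimes
  x^{p-1}\sigma x$ modulo $d^2$-boundaries.
\end{proof}

Give $b_\ell$ and $\sigma b_\ell$ weight~$\ell$.  For $x$ in the
monomial basis of~$M_*$, let $\wt(x)$ be the sum of the weights of its
factors, and let $x^{[p]}$ be the monomial obtained by the
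substitutions $b_\ell \mapsto b_\ell^p$ and $\sigma b_\ell \mapsto
b_\ell^{p-1} \sigma b_\ell$.

\begin{proposition}\label{prop:detect}
  For each monomial~$x$, the classes $\phi(x) \in D_*$ and $\psi(x) \in
  T_*$ are detected by a nonzero scalar multiple of $t^{\wt(x)(p-1)}
  \otimes x^{[p]}$.
\end{proposition}

\begin{proof}
  By Lemma~\ref{lem:split}, the claim for $\phi(x)$ implies the one
  for~$\psi(x)$.  Since $\phi$ is multiplicative, it suffices to
  consider the generators.

  Let $\delta_q \in \pi_q (H \wedge (S^q)^{\wedge p})^{tC_p}$ be the
  image of the Tate diagonal of~$S^q$.  It is nonzero, because $\Delta$
  is monoidal and so $\delta_q \cdot \delta_{-q} = \delta_0 = 1$.  The
  Tate spectral sequence for $H \wedge (S^q)^{\wedge p}$ consists of
  one row, generated by the fundamental class~$\iota$ of degree~$pq$.
  For degree reasons, $\delta_{2\ell}$ is thus detected by a nonzero
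  multiple of $t^{\ell(p-1)} \otimes \iota$.  Represent $b_\ell$ by a
  map $S^{2\ell} \to H \wedge MU$, and extend $(\mu \wedge \eta_p)
  \circ b_\ell^{\wedge p}$ to a $C_p$-equivariant $H$-module map
  \[
    H \wedge (S^{2\ell})^{\wedge p} \longto H \wedge X \,.
  \]
  This takes $\iota$ to $b_\ell^p$, and by naturality of~$\Delta$ it
  takes $\delta_{2\ell}$ to $\phi(b_\ell)$.  The claim for $x = b_\ell$
  follows.  The claim for $x = \sigma b_\ell$ now follows from
  Lemma~\ref{lem:bockstein}, since $\phi(\sigma b_\ell) = \psi(\sigma
  b_\ell) = -t^{-1}\beta_*\psi(b_\ell)$ by Corollary~\ref{cor:Psi}.
\end{proof}

\begin{corollary}\label{cor:basis}
  The classes $t^r\psi(x)$, for $r \in \bZ$ and $x$ a monomial,
  represent a basis of the associated graded of~$T_*$, with
  $t^r\psi(x)$ in filtration $-2r - 2\wt(x)(p-1)$.  Likewise the
  classes $u^i t^r \phi(x)$ with $i \in \{0,1\}$, in filtration $-i - 2r
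  - 2\wt(x)(p-1)$, represent a basis of the associated graded of~$D_*$.
\end{corollary}

\begin{proof}
  The homology of $P(b_\ell) \otimes E(\sigma b_\ell)$ with respect
  to~$\sigma$ is $P(b_\ell^p) \otimes E(b_\ell^{p-1}\sigma b_\ell)$.
  By~(T2) and the K{\"u}nneth theorem, the classes $t^r \otimes
  x^{[p]}$ form a basis of $\hat E^3(\bT)$.  They are infinite cycles
  by Proposition~\ref{prop:detect}, so $\hat E^3(\bT) = \hat
  E^\infty(\bT)$, and the same proposition gives the first assertion.
  The second follows with the help of Lemma~\ref{lem:split}.
\end{proof}

\section{The continuous homology of $TP(MU)$}\label{sec:final}

\subsection{Passage to completions}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Fix a degree~$d$, and consider the pairs $(r,x)$ with $x$ a monomial
  and $|x| - 2r = d$.  Since $|x| \ge 2\wt(x) \ge 0$, we have
  \begin{equation}\label{eq:inequality}
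    -2r - |x|(p-1) \;\le\; -2r - 2\wt(x)(p-1) \;\le\; d - |x| \,.
  \end{equation}
  The first of these numbers is the filtration of $t^r \otimes x$, and
  the second is that of $t^r\psi(x)$.  Both are at most~$d$, and they
  exceed any given bound for only finitely many pairs.  Hence
  $C_+(M_*;\sigma)$ is rbb, and its degree~$d$ part is the product of
  the lines spanned by the $t^r \otimes x$.  By
  Corollary~\ref{cor:basis} and completeness, $T_d$ is the product of
  the lines spanned by the $t^r\psi(x)$.  In each case, $F_n$ is the
  product of the lines of filtration at most~$n$.  Therefore
  \[
    \Theta^{\bT}_{MU} \Bigl( \sum \lambda_{r,x} \, t^r \psi(x) \Bigr)
      = \sum \lambda_{r,x} \, t^r \otimes x \,,
    \qquad \lambda_{r,x} \in \bF_p \,,
  \]
  defines a linear bijection, which is filtration-preserving
  by~\eqref{eq:inequality}.

  The composite $\Theta^{\bT}_{MU} \circ \Psi$ is the inclusion of
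  $c_+(M_*;\sigma)$ in its completion.  By Corollary~\ref{cor:Psi},
  $\Theta^{\bT}_{MU}$ thus respects the unit, the product, $\beta_*$
  and the~$P^s_*$ on the image of~$\Psi$.  That image is dense, all
  these maps are continuous for the filtration topologies, and the
  target is Hausdorff, so the same holds on all of~$T_*$.  Since
  $\beta$ and the $P^s$ generate~$\sA$, we conclude that
  \eqref{eq:P}--\eqref{eq:product} make $C_+(M_*;\sigma)$ an
  $\sA$-module algebra and that $\Theta^{\bT}_{MU}$ is a morphism as
  claimed.

  After forgetting filtrations, $\Theta^{\bT}_{MU}$ is an isomorphism
  of unital $\sA$-module algebras.  The groups $\Ext_{\sA}^{*,*}(\bF_p,
  -)$ and their cup products do not involve the filtrations, so the
  last assertion follows.
\end{proof}

\subsection{Compatibility with the $C_p$-Singer construction}
Let $r_+(M_*)$ be the tensor product of algebras $\hat
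H^{-*}(C_p;\bF_p) \otimes M_*$, with $\Fil(u^i t^r \otimes x) = -i - 2r
- |x|(p-1)$ for $i \in \{0,1\}$, and let $R_+(M_*)$ be its completion.
Because $\beta_*$ vanishes on~$M_*$, the action specified
in~\cite{LNR26} takes the following form.  For $p$ odd, $P^s_*$ is
given by~\eqref{eq:P} with a factor~$u^i$ inserted on both sides, and
$\beta_*(u^i t^r \otimes x) = i \, t^{r+1} \otimes x$.  For $p=2$,
\begin{equation}\label{eq:Sq}
  Sq^s_*(u^r \otimes x) = \sum_k \binom{-1-r-s}{s-2k}
     u^{r+s-k} \otimes Sq^k_*(x) \,.
\end{equation}
Let $F_+$ be the completion of the filtration-preserving map $t^r
\otimes x \mapsto t^r \otimes x - u t^r \otimes \sigma x$.

\begin{theorem}\label{thm:square}
  The morphism $\Theta^{\bT}_{MU}$ is part of a commutative diagram
  \[
    \xymatrix@C16mm{
      H^c_*(X^{t\bT}) \ar[r]^-{\Theta^{\bT}_{MU}} \ar[d]_{F_*}
        & C_+(M_*;\sigma) \ar[d]^{F_+} \\
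      H^c_*(X^{tC_p}) \ar[r]^-{\Theta_{MU}} & R_+(M_*)
    }
  \]
  of rbb complete filtered right $\sA$-module algebras, with injective
  vertical maps.  The morphism $\Theta_{MU}$ is also bijective, and
  induces an isomorphism of $\Ext$-algebras.
\end{theorem}

\begin{proof}
  Define an algebra homomorphism $\Phi \colon r_+(M_*) \to D_*$ by
  $\Phi(u^i t^r \otimes x) = u^i t^r \phi(x)$.  For $p$ odd it commutes
  with the operations, by Proposition~\ref{prop:steenrod} and
  Lemma~\ref{lem:residue}.  For $p=2$ put $v = \cP(u)$, so that $u = v
  + v^2$ and $c = (v^2/u)^2$.  The odd squares vanish on~$M_*$, so the
  proposition reads
  \[
    \cP(u^r\phi(x)) = \sum_k v^r (v^2/u)^k \, \phi(Sq^k_* x) \,.
  \]
  This matches~\eqref{eq:Sq}, by Lemma~\ref{lem:residue} with $(u,v)$
  in place of $(t,\tau)$.  The preceding proof now applies to~$\Phi$,
  using the second half of Corollary~\ref{cor:basis}, and
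  produces~$\Theta_{MU}$.  The square commutes on the classes
  $t^r\psi(x)$ by the definition of~$\psi$, and everywhere by
  continuity.  Finally, $F_*$ is an injective homomorphism of
  $\sA$-module algebras by Lemma~\ref{lem:split}, hence so is~$F_+$.
\end{proof}

\begin{remark}
  If $V_*$ is rbb and complete, each $V_*/F_n V_*$ is bounded below, so
  \[
    \sA_*^{\otimes s} \ctensor V_*
      := \lim_n \, \sA_*^{\otimes s} \otimes V_*/F_n V_*
      \cong \Hom(\sA^{\otimes s}, V_*) \,.
  \]
  Thus both theorems can equally be read in terms of complete left
  $\sA_*$-comodule algebras, and the maps $\Theta^{\bT}_{MU}$ and
  $\Theta_{MU}$ induce isomorphisms of completed cobar complexes.
\end{remark}

\end{document}
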